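\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[Weak Burkholder inequality]
{A short proof of the weak type \\ Burkholder inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parcet proved that an $L_1$-bounded martingale splits into two
martingales, one with conditional square function in weak $L_1$ and
the other with $1$-variation in weak $L_1$. We give a one page proof
which uses only Jensen's inequality and optional stopping. It rests
on a different decomposition: a jump is called large when it exceeds
the accumulated size of the earlier large jumps and of their
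compensators. The same decomposition gives Parcet's second weak type
estimate, with logarithmic dependence on the regularity constant of
the filtration. An example shows that this second estimate fails
without regularity.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Let $\A_1 \subset \A_2 \subset \cdots$ be a filtration in a
probability space $(\Omega, \A, \mu)$, with conditional expectations
$\E_1, \E_2, \ldots$ For a real or complex martingale
$f = (f_1, f_2, \ldots)$ we write $df_k = f_k - f_{k-1}$,
$\|f\|_p = \sup_n \|f_n\|_p$ and
$$s(f) = \Big( \sum_{k=1}^\infty \E_{k-1} |df_k|^2 \Big)^{1/2},$$
with the conventions $f_0 = 0$, $\A_0 = \A_1$ and $\E_0 = \E_1$.
Burkholder's inequality \cite{B} says that $\|f\|_p$ is equivalent to
$\|s(f)\|_p + (\sum_k \|df_k\|_p^p)^{1/p}$ when $2 \le p < \infty$.
In their work on noncommutative martingales, Junge and Xu \cite{JX}
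found its counterpart for $1 < p \le 2$,
\begin{equation} \tag{$\mathsf{B}_p$}
\|f\|_p \sim_{\mathrm{c}_p} \inf_{f = g+h} \Big\{ \|s(g)\|_p +
\Big( \sum_{k=1}^\infty \|dh_k\|_p^p \Big)^{1/p} \Big\},
\end{equation}
where $g$ and $h$ are martingales. At $p=1$ the right side is no
longer controlled by the left. The main theorem of Parcet's paper
\cite{P} provides a substitute in terms of the quasi-norm
$\|\varphi\|_{1,\infty} = \sup_{\lambda > 0} \lambda \,
\mu\{|\varphi| > \lambda\}$. Our purpose is to give a simple proof of
it.

\begin{theoA}
Every $L_1$-bounded martingale $f$ can be written as $f = g+h$, where
$g$ and $h$ are martingales for the same filtration and
\begin{equation} \tag{$\mathsf{WB}_1$}
\|s(g)\|_{1,\infty} + \Big\| \sum_{k=1}^\infty |dh_k|
\Big\|_{1,\infty} \le 74 \, \|f\|_1.
\end{equation}
\end{theoA}

The only earlier proof we know is the one in \cite{P}. It reduces to
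positive martingales and takes Davis decomposition \cite{D}. The
difficulty is then the sum of the compensators of the large jumps,
since conditional expectations are unbounded on weak $L_1$. That sum
is handled by superimposing Gundy's decomposition \cite{G}, and then
using the dual Doob inequality in $L_3$, H\"older's inequality and a
pointwise induction.

We avoid all of these tools by putting the compensators into the
threshold which separates large jumps from small ones. The quantity
to be estimated is then the threshold itself. Every large jump
exceeds it by definition, and so a single application of Jensen's
inequality controls its growth. The construction is in Section
\ref{S1} and the complete proof is in Section \ref{S2}. The remaining
sections are not needed for Theorem A.

\vskip5pt

The diagonal term in $(\mathsf{B}_p)$ has a second weak analog, not
comparable with the first, namely
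$$\|dh\|_{\oplus} = \sup_{\lambda > 0} \, \lambda \sum_{k=1}^\infty
\mu \big\{ |dh_k| > \lambda \big\}.$$
It is studied in \cite{P} for \emph{$\kappa$-regular} filtrations,
those for which $u_n \le \kappa u_{n-1}$ for all $n \ge 2$ and all
nonnegative martingales $u$. The next result appears there with a
constant of order $\kappa$.

\begin{theoB}
If the filtration is $\kappa$-regular, the martingales $g$ and $h$ in
Theorem A can be chosen to satisfy also
\begin{equation} \tag{$\mathsf{WB}_2$}
\|s(g)\|_{1,\infty} + \|dh\|_{\oplus} \le 37 \big( 3 + \log \lceil
\kappa \rceil \big) \|f\|_1.
\end{equation}
\end{theoB}

No regularity is required if the summands need not be martingales.
This is also due to Parcet, and was obtained independently in
noncommutative form by Randrianantoanina \cite{R}.

\begin{corC}
For any filtration and any $L_1$-bounded martingale $f$, there are
adapted sequences $g$ and $h$ with $f = g+h$ and
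$\|s(g)\|_{1,\infty} + \|dh\|_{\oplus} \le 111 \, \|f\|_1$.
\end{corC}

In the last section we recover Theorem A for the original Davis
decomposition. We also show that $(\mathsf{WB}_2)$ cannot hold with
an absolute constant for all filtrations, which answers a question
raised in \cite{P} and \cite{R}.

\section{Martingale Decompositions}
\label{S1}

Davis \cite{D} sorts the jumps of $f$ into large and small ones by
means of the maximal functions $f_k^* = \max_{j \le k} |f_j|$, and
then centers both parts. We keep this scheme and change the sorting
rule. Put $W_0 = 0$ and define recursively
$$\xi_k = df_k \, \chi_{\{|df_k| > W_{k-1}\}}, \qquad
W_k = W_{k-1} + |\xi_k| + \E_{k-1} |\xi_k|.$$
The sequence $(W_k)$ is adapted, integrable and nondecreasing. Let
$\eta_k = df_k - \xi_k$ be the small jumps, so that
$|\eta_k| \le W_{k-1}$. Our martingales are given by
$$dg_k = \eta_k - \E_{k-1} \eta_k \qquad \mbox{and} \qquad h = f-g.$$
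Since $\eta_1 = 0$ we have $dh_1 = \xi_1$, while
$dh_k = \xi_k - \E_{k-1} \xi_k$ for $k \ge 2$. Hence
$|dh_k| \le W_k - W_{k-1}$ for all $k$. Moreover
$\E_{k-1} |dg_k|^2 \le \E_{k-1} |\eta_k|^2$, the left side being a
conditional variance. Therefore
\begin{equation} \label{Eq-Dom}
\sum_{k=1}^\infty |dh_k| \le W := \sup_k W_k, \qquad
s(g) \le \sigma := \Big( \sum_{k=1}^\infty \E_{k-1} |\eta_k|^2
\Big)^{1/2}.
\end{equation}

\section{Proof of Theorem A}
\label{S2}

By \eqref{Eq-Dom}, it suffices to show that
\begin{equation} \label{Eq-Main}
\lambda \, \mu \big\{ \max(W, \sigma) > \lambda \big\} \le 37 \,
\|f\|_1 \qquad \mbox{for all } \lambda > 0.
\end{equation}
Dividing $f$ by $\lambda$ divides $W$ and $\sigma$ by $\lambda$, so
we take $\lambda = 1$. Let
$$\tau = \inf \big\{ k \ge 1 : |f_k| > 1 \big\} \qquad \mbox{and}
\qquad \Phi(t) = t^2 - (t-1)_+^2 \quad (t \ge 0).$$
The set $\{k \le \tau\}$ belongs to $\A_{k-1}$, and
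$|f_{k-1}| \le 1$ on it. Optional stopping gives
$\|f_{n \wedge \tau}\|_1 \le \|f\|_1$, whence
$\mu\{\tau < \infty\} \le \|f\|_1$. The function $\Phi$ equals $t^2$
on $[0,1]$ and $2t-1$ afterwards. It is convex and increasing, and
$\Phi(3t) \le 9 \Phi(t)$ because $\Phi(t)/t^2$ is nonincreasing.

\subsection{Step 1:} \textbf{Proof of the estimate}
$$\int_\Omega \sum_{k \le \tau} \Phi(|df_k|) \, d\mu \le 4 \,
\|f\|_1.$$
Fix $n \ge 1$ and let $\nu = n \wedge \tau$. Expanding $|f_\nu|^2$
and using $|df_\nu| - 1 \ge |f_\nu| - 2$, we get
\begin{align*}
\sum_{k \le \nu} \Phi(|df_k|) & \le \sum_{k \le \nu} |df_k|^2 -
(|df_\nu| - 1)_+^2 \\
& \le |f_\nu|^2 - (|f_\nu| - 2)_+^2 - 2 \, \mathrm{Re} \sum_{k=2}^n
\chi_{\{k \le \tau\}} \overline{f_{k-1}} \, df_k.
\end{align*}
The last sum has integral zero, since the coefficient of $df_k$ is
bounded and $\A_{k-1}$-measurable. As $t^2 - (t-2)_+^2 \le 4t$, the
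integral of the left side is at most $4 \|f_\nu\|_1 \le 4 \|f\|_1$.
Now let $n \to \infty$.

\subsection{Step 2:} \textbf{Proof of the estimate}
$$\int_\Omega \Phi(W_\tau) \, d\mu \le 9 \int_\Omega \sum_{k \le
\tau} \Phi(|\xi_k|) \, d\mu,$$
where $W_\infty = W$. Let $X = W_{k-1} + 2 |\xi_k|$. At each point,
either $\xi_k = 0$ and $X = W_{k-1}$, or $|\xi_k| > W_{k-1}$ and
$X \le 3 |\xi_k|$. Since $W_k = \frac12 (X + \E_{k-1} X)$, Jensen's
inequality gives
$$\E_{k-1} \Phi(W_k) \le \E_{k-1} \Phi(X) \le \Phi(W_{k-1}) + 9 \,
\E_{k-1} \Phi(|\xi_k|).$$
All the terms are integrable because $\Phi(t) \le 2t$. Integrate over
$\{k \le \tau\}$ and sum in $k$. The increments
$\Phi(W_k) - \Phi(W_{k-1})$ telescope to $\Phi(W_\tau)$, and the
estimate follows.

\subsection{Step 3:} \textbf{Proof of the estimate \eqref{Eq-Main}.}
Consider
$$Z = \Phi(W_\tau) + \sum_{k \le \tau} \E_{k-1} \Phi(|\eta_k|).$$
Since $\Phi(|\xi_k|) + \Phi(|\eta_k|) = \Phi(|df_k|)$, Steps 1 and 2
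give $\|Z\|_1 \le 36 \, \|f\|_1$. On the set
$\{W_{k-1} \le 1\} \in \A_{k-1}$ we have $|\eta_k| \le 1$, so
$\E_{k-1} \Phi(|\eta_k|) = \E_{k-1} |\eta_k|^2$ there. Thus, at a
point where $\tau = \infty$, we have $Z \ge \sigma^2$ if $W \le 1$
and $Z \ge \Phi(W) > 1$ if $W > 1$. Consequently
$$\mu \big\{ \max(W, \sigma) > 1 \big\} \le \mu\{\tau < \infty\} +
\mu\{Z > 1\} \le 37 \, \|f\|_1.$$
This proves Theorem A. \fin

\section{Proof of Theorem B}
\label{S3}

Theorem B and Corollary C both follow from \eqref{Eq-Main} by
counting how often $W_k$ can grow. The idea of counting through
geometric growth is taken from \cite[Section 3]{P}, where it is
applied to $f_k^*$.

\begin{lemma} \label{Lem-Count}
Let $m \ge 1$ be an integer and let $a_1, a_2, \ldots$ be nonnegative
measurable functions such that
$W_k - W_{k-1} \ge \max(a_k, W_{k-1}/m)$ wherever $a_k > 0$. Then,
for all $\lambda > 0$,
$$\lambda \sum_{k=1}^\infty \mu\{a_k > \lambda\} \le 37 \, (2 + \log
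m) \, \|f\|_1.$$
\end{lemma}

\dem Let $N$ be the number of indices $k$ with $a_k > \lambda$. At
each of them the threshold increases by more than $\lambda$ and is
multiplied by at least $1 + 1/m$. Hence $N \ge j$ implies
$W > j \lambda$, and $N \ge m+i$ implies
$W > m \lambda (1 + 1/m)^i$. By \eqref{Eq-Main},
$$\lambda \int_\Omega N \, d\mu = \lambda \sum_{j=1}^\infty \mu\{N
\ge j\} \le 37 \, \|f\|_1 \Big( \sum_{j=1}^m \frac1j + \frac1m
\sum_{i=1}^\infty \Big( 1 + \frac1m \Big)^{-i} \Big).$$
The last factor is at most $2 + \log m$. \fin

\noindent \textbf{Proof of Theorem B.} Let
$B_k = \{ \E_{k-1} |\xi_k| < W_{k-1}/\kappa \} \in \A_{k-1}$.
Regularity, applied to the martingale $(\E_n |\xi_k|)_n$, gives
$|\xi_k| \le \kappa \, \E_{k-1} |\xi_k| < W_{k-1}$ on $B_k$. This
forces $\xi_k = 0$ on $B_k$, and so $dh_k = 0$ there. Outside $B_k$
we have $W_k - W_{k-1} \ge W_{k-1}/\kappa$. Lemma \ref{Lem-Count}
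therefore applies with $a_k = |dh_k|$ and $m = \lceil \kappa \rceil$.
It remains to add the bound $\|s(g)\|_{1,\infty} \le 37 \, \|f\|_1$.
\fin

\noindent \textbf{Proof of Corollary C.} Take $dg_k = \eta_k$ and
$dh_k = \xi_k$, without centering. Then $s(g) = \sigma$ is controlled
by \eqref{Eq-Main}, and Lemma \ref{Lem-Count} applies with
$a_k = |\xi_k|$ and $m=1$. \fin

\section{Applications and Comments}
\label{S4}

\subsection{On Davis decomposition}

It is shown in \cite{P} that Davis decomposition itself satisfies
$(\mathsf{WB}_1)$ with some absolute constant. Step 1 shortens the
proof of this fact too, although one more tool is needed. This is the
dual form of Doob's $L_2$ maximal inequality,
\begin{equation} \label{Eq-Doob}
\Big\| \sum_k \E_{k-1} \phi_k \Big\|_2 \le 2 \, \Big\| \sum_k \phi_k
\Big\|_2 \qquad \mbox{for } \phi_k \ge 0.
\end{equation}
Put $f_0^* = 0$ and $f^* = \sup_k f_k^*$. Let
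$\xi_k' = df_k \chi_{\{f_k^* \ge 2 f_{k-1}^*\}}$ and
$\eta_k' = df_k - \xi_k'$, and define $g'$ and $h'$ from these as in
Section \ref{S1}. From $|df_k| \le f_k^* + f_{k-1}^*$ we get
$$|\eta_k'| \le 3 f_{k-1}^* \qquad \mbox{and} \qquad |\xi_k'| \le 3
(f_k^* - f_{k-1}^*).$$
On $\{k \le \tau\}$ we have $|\eta_k'| \le 3$, so
$|\eta_k'|^2 \le 9 \Phi(|df_k|)$. As in Step 3, it follows from Step
1 that $\mu\{s(g') > 1\} \le 37 \, \|f\|_1$.

Next let $\phi_k = |\xi_k'| \chi_{\{k < \tau\}}$ and
$\psi_k = |\xi_k'| \chi_{\{k = \tau\}}$. Then
$\sum_k \phi_k \le 3 \min(f^*, 1)$ and
$\sum_k \psi_k \le 2 |f_\tau| \chi_{\{\tau < \infty\}}$. Integrating
the bound $t \, \mu\{f^* > t\} \le \|f\|_1$ over $(0,1)$ gives
$\|\min(f^*,1)\|_2^2 \le 2 \, \|f\|_1$. By \eqref{Eq-Doob} and
optional stopping,
$$\Big\| \sum_k \E_{k-1} \phi_k \Big\|_2^2 \le 72 \, \|f\|_1 \qquad
\mbox{and} \qquad \Big\| \sum_k \E_{k-1} \psi_k \Big\|_1 \le 2 \,
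\|f\|_1.$$
On $\{\tau = \infty\}$ we have
$\sum_k |dh_k'| \le 3 + \sum_k \E_{k-1} (\phi_k + \psi_k)$. Hence
$\mu\{\sum_k |dh_k'| > 5\} \le 75 \, \|f\|_1$, and homogeneity
completes the argument.

\subsection{Regularity is needed in Theorem B}

The problem at the end of \cite[Section 3]{P} asks whether
$(\mathsf{WB}_2)$ holds with an absolute constant for every
filtration; see also \cite[Remark 3.9]{R}. The answer is negative.

\begin{theorem}
For each integer $J \ge 2$ there is a martingale $f$ on a finite
probability space, with $\|f\|_1 = 1$, such that every decomposition
$f = g+h$ into martingales satisfies
$\|s(g)\|_{1,\infty} + \|dh\|_\oplus \ge J/16$.
\end{theorem}

\dem Let $M = J^2$. Consider a Markov chain on pairs $(j,x)$, which
starts at $(0,1)$ at time $1$. We call $j$ the level. States with
$x=0$ or $j=J$ are absorbing. From a state with $j < J$ and
$1 \le x \le M^j$, and with $b = M^{j+1} - x$, the chain moves
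$$\mbox{to } (j+1, M^{j+1}) \mbox{ with probability } \frac{1}{b+1},
\quad \mbox{to } (j, x-1) \mbox{ with probability } \frac{b}{b+1}.$$
It is absorbed in a bounded number of steps. Let $\A_n$ be generated
by the first $n$ states and let $f_n$ be the second coordinate at
time $n$. The step above has mean $0$ and variance
$b \ge M^{j+1}/2$. Thus $f$ is a nonnegative martingale with
$\|f\|_1 = 1$. By optional stopping, level $j$ is reached with
probability $M^{-j}$. For $0 \le j < J$, let $D_j$ be the event that
the final level is $j$. These events are disjoint and
$\mu(D_j) \ge M^{-j}/2$.

Let $f = g+h$ and $K = \|s(g)\|_{1,\infty} + \|dh\|_\oplus$. The
number $N$ of indices with $|dh_k| > 1/2$ satisfies
$\|N\|_1 \le 2K$. Each atom of $\A_{k-1}$ splits into at most two
atoms of $\A_k$, so for $k \ge 2$ we have $dh_k = \theta_k df_k$ with
$\theta_k$ measurable for $\A_{k-1}$. On $D_j$ the chain makes $M^j$
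steps with $df_k = -1$ at level $j$. If $|dh_k| \le 1/2$ at such a
step, then $|\theta_k| \le 1/2$ and
$$\E_{k-1} |dg_k|^2 = |1 - \theta_k|^2 \, b \ge M^{j+1}/8.$$
So at every point of $D_j$, either $N \ge M^j/2$ or
$s(g) > J M^j/4$. Therefore
$$\frac12 \le M^j \mu(D_j) \le 2 \int_{D_j} N \, d\mu +
\frac{4K}{J}.$$
Summing over $0 \le j < J$ gives $J/2 \le 8K$. \fin

All transition probabilities in this example are at least $J^{-2J}$,
so its filtration is $J^{2J}$-regular. The best constant in
$(\mathsf{WB}_2)$ thus grows at least like
$\log \kappa / \log \log \kappa$, and by Theorem B at most like
$\log \kappa$.

\subsection{Related results}

Step 1 is a variant of Burkholder's classical estimate for the
stopped square function \cite[Lemma 2.1]{B}. The function $\Phi$,
known in statistics as Huber's loss \cite{H}, lets us include the
last jump in that estimate. Step 2 does the job usually given to the
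dual Doob inequality or to the convexity lemma of Burkholder, Davis
and Gundy \cite{BDG}.

Other sorting rules in Davis' scheme have been used before. The
closest to ours is M\"uller's \cite[Section 4.3]{M}. He truncates
$df_k$ at twice the square function at time $k-1$ and sums a one step
inequality by an iteration method of Bourgain. Randrianantoanina, Wu
and Xu \cite{RWX} split the jumps with weights built from the square
function. These works give strong type bounds in terms of the square
function, and the sorting is done by a functional of $f$ fixed in
advance. We have not seen elsewhere a threshold which, like $W_k$,
incorporates the compensators of the jumps that it selects.

\end{document}
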